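\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mG}{\mathbb{G}}
\newcommand{\mS}{\mathbb{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\dm}{\diamond}
\newcommand{\eps}{\epsilon}
\newcommand{\mart}{\mathrm{mart}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\St}{St}

\title{Forests, Strahler numbers, changes of measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

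\begin{document}
\maketitle

\begin{abstract}
The forest expansion of Friz, Gatheral and Radoi\v{c}i\'c writes the joint cumulant generating function of a continuous martingale and its bracket as a sum over binary trees. Grouped by number of leaves, it is a Taylor series and holds in general only near the origin. We group the same trees by Strahler number. Each group has a closed form, a single diamond square under a tilted measure. Once its first term is defined, the new series converges at a real parameter value if and only if the generating function is finite there. For the cumulant generating function of an integrable random variable the equivalence holds with no further hypothesis, on any filtration. We give a model-free error bound which is attained. In affine forward variance models and for KPZ with smooth noise, every group converges absolutely, so reordering alone extends the expansion to the whole interior of the real domain. We also find the exact condition for convergence in the original order.
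\end{abstract}

\section{Introduction}

\subsection{Statements of main results}

Let $(\Omega,\cF_T,(\cF_t)_{0\le t\le T},\PP)$ satisfy the usual conditions, with $\cF_0$ trivial and $T\in(0,\infty]$. Processes are indexed by the closed interval $[0,T]$, which we identify with $[0,1]$ if $T=\infty$. In particular, martingales are uniformly integrable. We call the filtration \emph{continuous} if all its martingales are. Given $A_T\in L^1$, put $Y_t:=\E_tA_T$. We write $U_{t,T}=U_T-U_t$, and
\[
(U\dm U')_t:=\E_t\br{U,U'}_{t,T}
\]
for the diamond product of continuous semimartingales.

For continuous filtrations, the main theorem of Friz, Gatheral and Radoi\v{c}i\'c \cite{FGR} is the expansion
\begin{equation}\label{eq:G}
\log\E_t e^{aY_T+b\br{Y}_T}=aY_t+b\br{Y}_t+\sum_{k\ge2}\mG^k_t(a,b),
\end{equation}
where
\begin{equation}\label{eq:Grec}
\mG^2=(\tfrac12a^2+b)\,Y\dm Y,\qquad
\mG^k=\frac12\sum_{j=2}^{k-2}\mG^{k-j}\dm\mG^j+aY\dm\mG^{k-1}\quad(k>2).
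\end{equation}
It is asymptotic if $A_T$ has all moments. Under exponential integrability it converges for $(a,b)$ in a random neighbourhood of zero.

The restriction to small parameters cannot be removed from \eqref{eq:G}. If $A_T$ is bounded and not constant, then $a\mapsto\E e^{aA_T}$ has a complex zero by Hadamard's theorem, so the series has a finite radius. Without exponential moments the radius is zero, even when the left side of \eqref{eq:G} is finite on a half-line. We show that both obstacles disappear when the terms are regrouped and each group is summed by a change of measure.

\begin{definition}\label{def:tilt}
Let $U,\Phi$ be continuous semimartingales, and let $\Phi^{\mart}$ be the $\PP$-local martingale part of $\Phi$. Put $\PP^\Phi:=\cE(\Phi^{\mart})_T\cdot\PP$. The \emph{tilted diamond square} is
\[
(U\dm_\Phi U)_t:=\E^{\PP^\Phi}_t\br{U}_{t,T}.
\]
We say that it is \emph{defined} if $\cE(\Phi^{\mart})$ is a martingale and $\br{U}_T\in L^1(\PP^\Phi)$.
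\end{definition}

With $\Phi^1:=aY$ and $\Phi^k:=aY+\mS^2+\dots+\mS^k$, the recursion that replaces \eqref{eq:Grec} is
\begin{equation}\label{eq:Srec}
\mS^2:=(\tfrac12a^2+b)\,Y\dm_{aY}Y,\qquad
\mS^{k+1}:=\tfrac12\,\mS^k\dm_{\Phi^k}\mS^k\quad(k\ge2).
\end{equation}
Note that $\mS^k\ge0$ for $k\ge3$.

\begin{theorem}[$\mS$ expansion]\label{thm:S}
Let the filtration be continuous, $A_T\in L^1$ and $(a,b)\in\R^2$. In (i) and (ii), assume that $Y\dm_{aY}Y$ is defined.

\noindent(i) If $\E e^{aY_T+b\br{Y}_T}<\infty$, then all $\mS^k$ are defined and, almost surely and uniformly in $t$,
\begin{equation}\label{eq:S}
\log\E_t e^{aY_T+b\br{Y}_T}=aY_t+b\br{Y}_t+\sum_{k\ge2}\mS^k_t(a,b).
\end{equation}

\noindent(ii) Conversely, if all $\mS^k$ are defined and $\sum_k\mS^k_0<\infty$, then $\E e^{aY_T+b\br{Y}_T}<\infty$.

\noindent(iii) $Y\dm_{aY}Y$ is defined if $a\ne0$ and $\E e^{aA_T}<\infty$, or if $a=0$ and $A_T\in L^2$. So for $b\ge0$ and $(a,b)\neq(0,0)$, formula \eqref{eq:S} holds whenever its left side is finite at $t=0$.
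\end{theorem}

For $b<0$ some assumption on the first term is unavoidable. If $\cE(aY)$ is a strict local martingale and $b=-a^2/2$, then every forest in \eqref{eq:Grec} vanishes, while the left side of \eqref{eq:S} at $t=0$ is less than $aY_0$.

The next theorem has no such assumption, and it allows jumps. Applied to the variable $aY_T+b[Y]_T$, it covers all real $(a,b)$ as soon as $Y_T\in L^2$. Half the bracket is replaced by the exponential compensator \cite{KS}.

\begin{definition}\label{def:steps}
Put $\Q_0:=\PP$ and $D_1:=A_T$. In step $k\ge1$, let $M^k_t:=\E^{\Q_{k-1}}_tD_k$ and factorize
\[
e^{M^k-M^k_0}=L^ke^{C^k},
\]
where $L^k$ is a positive $\Q_{k-1}$-local martingale and $C^k$ is predictable and increasing, with $C^k_0=0$. Put $\Q_k:=L^k_T\cdot\Q_{k-1}$ and $D_{k+1}:=C^k_T$. The step is \emph{defined} if the factorization exists, $L^k$ is a martingale, and $C^k_T\in L^1(\Q_k)$. Set
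\[
S^1:=Y,\qquad S^{k+1}_t:=\E^{\Q_k}_tC^k_{t,T}\ge0,\qquad K^n:=S^1+\dots+S^n .
\]
\end{definition}

Write $X_t:=\log\E_te^{A_T}$, $R^n:=X-K^n$ and $\underline Y:=\inf_tY_t$. Let $N^n$ denote the $n$-fold iterate of
\[
N(\ell):=\ell-1+e^{-\ell},\qquad \ell\ge0,
\]
which is Newton's map for the scalar equation $e^\ell=1$.

\begin{theorem}\label{thm:gen}
Let the filtration be arbitrary and $A_T\in L^1$.

\noindent(i) $\E e^{A_T}<\infty$ if and only if all steps are defined and $\sum_kS^k_0<\infty$. In that case, almost surely and uniformly in $t$,
\[
\log\E_te^{A_T}=\sum_{k\ge1}S^k_t .
\]

\noindent(ii) If all steps are defined, then for all $n\ge1$ and $\ell\ge0$,
\begin{equation}\label{eq:bound}
\log\E_t\exp\big(A_T\wedge(\underline Y+\ell)\big)-N^{n-1}(\ell)\ \le\ K^n_t\ \le\ X_t .
\end{equation}
If $\E e^{pA_T}+\E e^{-qA_T}<\infty$ for some $p>1$ and $q>0$, then $R^n_0=O(e^{-cn})$ for some $c>0$.

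\noindent(iii) If $X-Y\le\ell$ for a constant $\ell$, then
\begin{equation}\label{eq:newton}
0\le R^n\le N^{n-1}(\ell).
\end{equation}
In particular $R^n\le2^{1-2^m}$ for integers $m\ge0$ and $n\ge\ell+m+2$.

\noindent(iv) For every $\ell$ there is a model with $X-Y\le\ell$ and $R^n_0=N^{n-1}(\ell)$ for all $n$. On the Brownian filtration there are models with $X-Y\le\ell$ in which $R^n\le1$ forces $n\ge(1-o(1))\,\ell/\log4$ as $\ell\to\infty$.
\end{theorem}

So if $A_T$ has exponential moments near zero, the series for $\log\E e^{aA_T}$ converges geometrically at every interior point $a$ of the real domain. On the Brownian filtration the worst-case number of terms is linear in $\ell$. We have not determined the best constant there, which lies between $1/\log4$ and $1$.

The third theorem says exactly when the original order converges near the origin. It also shows that Theorem \ref{thm:S} cannot be extended beyond real $a$.

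\begin{theorem}\label{thm:G}
(i) Let the filtration be continuous, let $A_T$ have all moments, and fix $t$. Up to null sets, the following events coincide:
\begin{itemize}
\item[(a)] the series in \eqref{eq:G} converges absolutely, and \eqref{eq:G} holds, for all $(a,b)$ in a neighbourhood of $0\in\mathbb{C}^2$;
\item[(b)] $\sum_k\mG^k_t(a,b)$ converges for some $a\in\R$ and $b>0$;
\item[(c)] $\E_te^{\delta\br{Y}_{t,T}}<\infty$ for some $\delta>0$.
\end{itemize}
(ii) On the Brownian filtration there is a standard Gaussian $A_T$ with two properties. First, $\sum_k\mG^k_0(a,b)$ diverges for all $a\in\R$ and $b>0$. Second, for no $a\in\mathbb{C}\setminus\R$ is there a continuous adapted $U$ with $U_T=aA_T$ and $e^{U_t}=\E_te^{aA_T}$.
\end{theorem}

Theorem 1.1(ii) in the arXiv version of \cite{FGR} assumes exponential moments of $A_T$ only, and its proof asserts that $\br{Y}_T$ inherits them. By Theorem \ref{thm:G}, this has to be made a hypothesis. The cumulant case $b=0$ is not affected.

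\subsection{Trees, Strahler numbers and reordering}

A planar binary tree is either a leaf $\bullet$ or a pair $[\tau_1,\tau_2]$ of such trees. Let $|\tau|$ be its number of leaves. We identify $\bullet$ with the process $Y$, and $[\tau_1,\tau_2]$ with $\tau_1\dm\tau_2$. Define weights by
\[
w(\bullet)=a,\qquad w([\bullet,\bullet])=\tfrac12a^2+b,\qquad w([\tau_1,\tau_2])=\tfrac12w(\tau_1)w(\tau_2)\ \text{ otherwise.}
\]
Then \eqref{eq:Grec} says that $\mG^k=\sum_{|\tau|=k}w(\tau)\,\tau$.

The \emph{Strahler number} is given by $\St(\bullet)=1$ and
\[
\St([\tau_1,\tau_2])=\max\{\St(\tau_1),\St(\tau_2)\}+\mathbf 1_{\{\St(\tau_1)=\St(\tau_2)\}} .
\]
For $k\ge2$ there are infinitely many trees with Strahler number $k$, and each has at least $2^{k-1}$ leaves. Consider the formal sums $\fs^k:=\sum_{\St(\tau)=k}w(\tau)\,\tau$. A tree with number $k+1$ joins either two trees with number $k$, or one with number $k+1$ and one with a smaller number. Hence $\fs^1=aY$ and
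\begin{equation}\label{eq:formal}
\begin{aligned}
\fs^2&=(\tfrac12a^2+b)\,Y\dm Y+\fs^1\dm\fs^2,\\
\fs^{k+1}&=\tfrac12\,\fs^k\dm\fs^k+(\fs^1+\dots+\fs^k)\dm\fs^{k+1}\qquad(k\ge2).
\end{aligned}
\end{equation}
Each equation is linear in its new unknown. Solving it by Girsanov's theorem leads to \eqref{eq:Srec}. The following condition, which we verify in Section \ref{sec:ex}, makes the sums $\fs^k$ converge for all parameters.

\begin{definition}
The trees of $Y$ are \emph{Volterra dominated} if $T<\infty$, all trees are well defined, and
\[
d\br{\tau}_t\le f_\tau(T-t)^2\,dV_t,\qquad f_\bullet\equiv c,\qquad f_{[\tau_1,\tau_2]}=\kappa\star(f_{\tau_1}f_{\tau_2}).
\]
Here $c\ge0$ is a constant, $0\le\kappa\in L^1(0,T)$, $\star$ is convolution on $[0,T]$, and $V$ is a continuous adapted increasing process with $V_0=0$ and $\E V_T<\infty$.
\end{definition}

\begin{theorem}[Strahler reordering]\label{thm:trees}
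Let the filtration be continuous.

\noindent(i) Let $A_T$ have all moments, let $(a,b)\in\R^2$, and assume $\E e^{\eps_0(aY_T+b^+\br{Y}_T)}<\infty$ for some $\eps_0\in(0,1]$. Then for all $k\ge2$ and $m\ge0$, as $\eps\downarrow0$,
\[
\sup_t\Big|\mS^k_t(\eps a,\eps^2b)-\sum_{\St(\tau)=k,\ |\tau|\le m}\eps^{|\tau|}w(\tau)\,\tau_t\Big|=O(\eps^{m+1})
\quad\text{in every }L^p,\ p<\infty .
\]

\noindent(ii) Let the trees be Volterra dominated. Then $\sum_{\St(\tau)=k}|w(\tau)\tau_t|<\infty$ a.s., for all $k$ and all $(a,b)\in\mathbb{C}^2$. Suppose in addition that $(a,b)$ is as in Theorem \ref{thm:S}(i), that $V_T\in L^1(\PP^{aY})$, and that $\E[V_Te^{aY_T+b\br{Y}_T}]<\infty$. Then $\fs^k=\mS^k$ for $k\ge2$, and so
\begin{equation}\label{eq:literal}
\log\E_t e^{aY_T+b\br{Y}_T}=aY_t+b\br{Y}_t+\sum_{k\ge2}\ \sum_{\St(\tau)=k}w(\tau)\,\tau_t .
\end{equation}
\end{theorem}

Formula \eqref{eq:literal} has exactly the terms of \eqref{eq:G}. Only their order has changed, and no smallness of $(a,b)$ is required.

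\section{Proofs}

We prove Theorem \ref{thm:gen} first and deduce Theorem \ref{thm:S} from it.

\subsection{Proof of Theorem \ref{thm:gen}}

We use the multiplicative decomposition \cite[Thm.~II.8.21]{JS}. A semimartingale $U$ with $U_0=1$ and $U,U_->0$ is the product of a positive local martingale and a positive predictable process of finite variation, both started at $1$, if and only if $U$ is special. The factors are unique. If $F$ is the predictable finite variation part of $U$, the second factor is $1/\cE\big(-\int dF/(U_-+\Delta F)\big)$. It is therefore increasing when $U$ is a submartingale.

\begin{lemma}\label{lem:steps}
Suppose the first $n$ steps are defined, and let $Z^n=L^1\cdots L^n$ be the density process of $\Q_n$ with respect to $\PP$. Then $K^n_T=A_T$ and
\begin{equation}\label{eq:factor}
e^{K^n}=e^{K^n_0}Z^ne^{C^n},\qquad \E_te^{A_T}=e^{K^n_t}\,\E^{\Q_n}_te^{C^n_{t,T}}\ge e^{K^n_t}.
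\end{equation}
If $\E e^{A_T}<\infty$, then all steps are defined.
\end{lemma}

\begin{proof}
We have $S^1=M^1$ and $S^{k+1}=M^{k+1}-C^k$, and the latter vanishes at $T$. So $K^n_T=A_T$. Summing $M^k=M^k_0+\log L^k+C^k$ over $k\le n$ gives the first identity. The second follows from the first by Bayes' rule.

For the last claim, suppose that $D_k$ and $e^{D_k}$ are $\Q_{k-1}$-integrable, as they are for $k=1$. Then $e^{M^k}$ is a $\Q_{k-1}$-submartingale of class (D), so the factorization exists. Since $L^k\le e^{M^k-M^k_0}$, the local martingale $L^k$ is of class (D) and is thus a martingale. Finally,
\[
\E^{\Q_k}e^{C^k_T}=\E^{\Q_{k-1}}e^{D_k-M^k_0}<\infty .
\]
As $C^k_T\ge0$, both $D_{k+1}$ and $e^{D_{k+1}}$ are $\Q_k$-integrable.
\end{proof}

The main estimate compares $e^{K^n}$ with any nonnegative martingale that ends below $e^{A_T}$. The freedom to choose this martingale is what removes all integrability assumptions.

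\begin{lemma}\label{lem:key}
Suppose all steps are defined. Let $W$ be a nonnegative martingale with $W_T\le e^{A_T}$, and let $\ell\ge0$. If $W\le e^{K^n+\ell}$ on $[0,T]$, then $W\le e^{K^{n+1}+N(\ell)}$ on $[0,T]$.
\end{lemma}

\begin{proof}
Write $C=C^n$ and $x:=We^{-K^n}$, so that $0\le x\le e^\ell$ and $x_T\le1$. By \eqref{eq:factor}, $x=\Pi e^{-C}$, where $\Pi:=e^{-K^n_0}W/Z^n$ is a $\Q_n$-martingale. Since $C$ is predictable, integration by parts \cite[Prop.~I.4.49]{JS} gives
\[
dx=e^{-C}\,d\Pi+\Pi_-\,d(e^{-C}).
\]
From $1-e^{-\Delta C}\le\Delta C$ we get $-\Pi_-\,d(e^{-C})\le x_-\,dC\le e^\ell\,dC$. Hence $x+e^\ell C$ is a local $\Q_n$-submartingale. It is dominated by $e^\ell(1+C_T)\in L^1(\Q_n)$, so it is a submartingale. Therefore
\[
x_t\le\E^{\Q_n}_t\big[x_T+e^\ell C_{t,T}\big]\le1+e^\ell S^{n+1}_t ,
\]
and by right-continuity this holds for all $t$ at once. It follows that
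\[
We^{-K^{n+1}}=x\,e^{-S^{n+1}}\le x\exp\big(-(x-1)e^{-\ell}\big).
\]
The right side is increasing in $x\in[0,e^\ell]$. At $x=e^\ell$ it equals $e^{N(\ell)}$.
\end{proof}

We need two bounds on $N$. The inequality $e^u-1\le(e-1)u$ on $[0,1]$, with $u=e^{-\ell}$, gives $e^{N(\ell)}-1\le(e^\ell-1)/e$. Iterating this gives the first bound below, and Taylor's formula gives the second:
\begin{equation}\label{eq:N}
0\le N^n(\ell)\le e^{\ell-n},\qquad N(\ell)\le\ell^2/2 .
\end{equation}

\medskip\noindent\emph{Part (ii).}
Let $W^\ell_t:=\E_t\exp(A_T\wedge(\underline Y+\ell))$. Since $\underline Y\le Y_t$, we have $W^\ell\le e^{Y+\ell}=e^{K^1+\ell}$. Applying Lemma \ref{lem:key} $n-1$ times gives the lower bound in \eqref{eq:bound}. The upper bound is in \eqref{eq:factor}.

Under the moment assumption, Doob's inequality for $e^{-qY}$ shows that $A_T-\underline Y$ has an exponential tail. By H\"older's inequality,
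\[
\E e^{A_T}-W^\ell_0\le\E\big[e^{A_T};\,A_T-\underline Y>\ell\big]=O(e^{-c'\ell})
\]
for some $c'>0$. Take $\ell=n/2$ and use \eqref{eq:N}.

\medskip\noindent\emph{Part (i).}
Since $\underline Y>-\infty$, we have $W^\ell_T\uparrow e^{A_T}$ as $\ell\to\infty$. If all steps are defined, let $n\to\infty$ and then $\ell\to\infty$ in \eqref{eq:bound}. This gives $\sum_kS^k_0=\log\E e^{A_T}$, finite or not. Together with Lemma \ref{lem:steps}, it proves the equivalence.

Let $\E e^{A_T}<\infty$. The variable $\sup_t(e^{X_t}-W^\ell_t)$ decreases in $\ell$ and tends to zero in probability, by Doob's inequality. So it tends to zero almost surely. Since $e^X\ge e^{\underline Y}>0$,
\[
\limsup_n\,\sup_tR^n_t\le\sup_t\,(X_t-\log W^\ell_t)\longrightarrow0\qquad(\ell\to\infty).
\]

\medskip\noindent\emph{Part (iii).}
Apply Lemma \ref{lem:key} with $W=e^X$. By \eqref{eq:N}, $N^{\lceil\ell\rceil}(\ell)\le1$, and $m$ further iterations give at most $2^{1-2^m}$.

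\medskip\noindent\emph{Part (iv), equality.}
Take $T=\infty$ and any $A_T$ with $\log\E e^{A_T}-\E A_T=\ell$. Let $\eta$ be an independent standard exponential time. Use the filtration generated by $(\mathbf 1_{\{\eta\le t\}},A_T\mathbf 1_{\{\eta\le t\}})$. Then $X_t-Y_t=\ell\,\mathbf 1_{\{t<\eta\}}$.

Suppose that $R^n_t=r\mathbf 1_{\{t<\eta\}}$ for a constant $r$. Then $e^{K^n-K^n_0}$ equals $1$ before $\eta$, and then jumps to an independent value with mean $e^r$. Uniqueness in \eqref{eq:factor} gives $C^n_t=(e^r-1)(t\wedge\eta)$. Under $\Q_n$ the time $\eta$ has density $e^{-s}\,e^r e^{-(e^r-1)s}$, so it is exponential with rate $e^r$. Hence $S^{n+1}_t=(1-e^{-r})\mathbf 1_{\{t<\eta\}}$ and $R^{n+1}_t=N(r)\mathbf 1_{\{t<\eta\}}$.

\medskip\noindent\emph{Part (iv), Brownian filtration.}
Let the filtration be continuous and $X-Y\le\ell$, so that $C^n=\frac12\br{S^n}$. Let $\E^*$ be expectation under $\Q^*:=e^{A_T-X_0}\cdot\PP$. Put
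\[
|U|_*^2:=\tfrac12\E^*\br{U}_T,\qquad \gamma_n:=\E^*C^n_T=|S^n|_*^2 .
\]
By \eqref{eq:factor}, $e^{-R^n-C^n}$ is a $\Q^*$-martingale. By It\^o's formula,
\[
e^{-R^n}-\int e^{-R^n}dC^n\qquad\text{and}\qquad R^n+C^n-\tfrac12\br{R^n}
\]
are local $\Q^*$-martingales. We have $0\le R^n\le\ell$ and $R^n_T=0$. After localization, the first process gives $\gamma_n\le\exp\|\sup_tR^n_t\|_\infty$, and the second gives $|R^n|_*^2=\gamma_n-R^n_0$.

With $R^0:=X$ we have $R^{n-1}=R^n+S^n$, so $|R^{n-1}|_*^2\le4\gamma_n$. Also $|X|_*^2$ is the relative entropy $H(\Q^*|\PP)$. Thus $\gamma_1\ge H(\Q^*|\PP)/4$, and $\gamma_n\ge(\gamma_{n-1}-\ell)/4$ for $n\ge2$. Hence
\begin{equation}\label{eq:lower}
\exp\|\sup_tR^n_t\|_\infty\ge4^{-n}H(\Q^*|\PP)-\ell/3 .
\end{equation}
Now let $T=\infty$, let $\sigma$ be the exit time of a Brownian motion $B$ from $(-1,1)$, and let $A_T=\frac12\beta^2\sigma$, where $0<\beta<\pi/2$ and $\cos\beta=e^{-\ell}$. Then
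\[
X_t=\tfrac12\beta^2(t\wedge\sigma)+\log\frac{\cos\beta B_{t\wedge\sigma}}{\cos\beta}\le Y_t+\ell .
\]
Differentiating $X_0$ in $\beta$ gives $\E^*A_T=\frac\beta2\tan\beta$. So $H(\Q^*|\PP)=\frac\beta2\tan\beta-\ell\sim\frac\pi4e^\ell$. By \eqref{eq:lower}, $R^n\le1$ forces $n\log4\ge\ell-\log\ell-O(1)$. \qed

\begin{remark}[Entropies]\label{rem:entropy}
Let $\E e^{A_T}<\infty$. By \eqref{eq:factor},
\[
K^{n+1}_0=\E^{\Q_n}[A_T-\log Z^n_T],\qquad H(\Q_n|\Q^*)=R^{n+1}_0\longrightarrow0 .
\]
For continuous filtrations, Girsanov's theorem gives $S^{k+1}_0=H(\Q_k|\Q_{k-1})$, so that
\[
\log\E e^{A_T}=\E A_T+\sum_{k\ge1}H(\Q_k|\Q_{k-1}).
\]
\end{remark}

\subsection{Proof of Theorem \ref{thm:S}}

Let $Y\dm_{aY}Y$ be defined, and put $\theta:=\frac12a^2+b$. By Bayes' rule,
\begin{equation}\label{eq:bayes}
\E_te^{aY_T+b\br{Y}_T}=e^{aY_t-\frac12a^2\br{Y}_t}\ \E^{\PP^{aY}}_te^{\theta\br{Y}_T}.
\end{equation}
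Run Definition \ref{def:steps} from $\Q_0=\PP^{aY}$ and $D_1=\theta\br{Y}_T\in L^1(\Q_0)$. Its first term is $S^1=\theta\br{Y}+\mS^2$. Martingales under an equivalent measure are again continuous. So the factorization always exists, with $L^j=\cE(M^j)$ and $C^j=\frac12\br{S^j}$.

Suppose that $j-1$ steps are defined and that $S^i=\mS^{i+1}$ for $2\le i\le j$. The process $\cE(aY)L^1\cdots L^j$ is a positive $\PP$-local martingale. Its logarithm differs from $\Phi^{j+1}$ by a process of finite variation, so it equals $\cE((\Phi^{j+1})^{\mart})$. Moreover $C^j=\frac12\br{\mS^{j+1}}$. Thus step $j$ is defined if and only if $\mS^{j+2}$ is, and in that case $\Q_j=\PP^{\Phi^{j+1}}$ and $S^{j+1}=\mS^{j+2}$. Parts (i) and (ii) now follow from \eqref{eq:bayes} and Theorem \ref{thm:gen}(i). For later use, \eqref{eq:factor} also gives constants $c_k$ with
\begin{equation}\label{eq:density}
d\PP^{\Phi^k}/d\PP\le c_k\,e^{aY_T+b\br{Y}_T}\qquad(k\ge2).
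\end{equation}

In (iii) the case $a=0$ is clear. If $a\ne0$ and $\E e^{aA_T}<\infty$, apply Lemma \ref{lem:steps} to $aA_T$ under $\PP$. The first step is defined, and it has $L^1=\cE(aY)$ and $C^1=\frac12a^2\br{Y}$. \qed

\begin{remark}[Several martingales]
Parts (i) and (ii) hold with the same proof if $aY$, $b\br{Y}$ and $\theta\br{Y}$ are replaced by $\sum a_iY^i$, $\sum b_{ij}\br{Y^i,Y^j}$ and $\sum(\frac12a_ia_j+b_{ij})\br{Y^i,Y^j}$.
\end{remark}

\subsection{Proof of Theorem \ref{thm:G}}

Put $\|U\|_{(p)}:=\big\|\sup_t|U_t|+\br{U}_T^{1/2}\big\|_{L^p}$. The Kunita--Watanabe, Doob and Burkholder--Davis--Gundy (BDG) inequalities give
\begin{equation}\label{eq:algebra}
\|U\dm U'\|_{(p)}\le c_p\|U\|_{(2p)}\|U'\|_{(2p)},\qquad 2\le p<\infty .
\end{equation}
So if $A_T$ has all moments, these norms are finite for every tree.

\medskip\noindent\emph{Part (i).}
We first recall the formal identity behind \eqref{eq:G}. Let
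\[
\Gamma:=\eps aY+\eps^2b\br{Y}+\sum_{k\ge2}\eps^k\mG^k,
\]
a formal series in $\eps$. By \eqref{eq:Grec}, the coefficients of $\Gamma+\frac12\br{\Gamma}$ are martingales. By It\^o's formula the coefficients of $e^\Gamma$ are local martingales, and by \eqref{eq:algebra} they are martingales. Hence
\begin{equation}\label{eq:moments}
\exp\sum_{k\ge2}\eps^k\mG^k_t=\sum_{k\ge0}m_k\eps^k,\qquad
m_k:=\sum_{i+2j=k}\frac{a^ib^j}{i!\,j!}\,\E_t\big[Y_{t,T}^i\br{Y}_{t,T}^j\big].
\end{equation}
The coefficients are polynomials in $(a,b)$, so this holds for all $(a,b)$ outside one null set. We compute $\E_t$ with a regular conditional law of $(Y_{t,T},\br{Y}_{t,T})$.

Clearly (a) implies (b). Under (b), both series in \eqref{eq:moments} converge absolutely for $|\eps|<1$. All terms of $m_{2j}$ are nonnegative, so $m_{2j}\ge b^j\,\E_t\br{Y}_{t,T}^j/j!$. This gives (c).

Assume (c). The Cauchy--Schwarz inequality and the supermartingale property of $\cE(2\lambda Y)$ give
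\[
\E_te^{\lambda Y_{t,T}}\le\big(\E_te^{2\lambda^2\br{Y}_{t,T}}\big)^{1/2}\qquad\text{for all rational }\lambda .
\]
So $(a,b)\mapsto\E_te^{aY_{t,T}+b\br{Y}_{t,T}}$ is holomorphic near $0$, where it equals $1$. The Taylor series of its logarithm converges absolutely on a polydisc. By \eqref{eq:moments}, its monomials $a^ib^j$ with $i+2j=k$ add up to $\mG^k_t$. This is (a).

\medskip\noindent\emph{Part (ii).}
Let $T=\infty$ and
\[
\sigma:=\inf\{t\ge1:|B_t-B_1|=|B_1|\},\qquad Y_t:=B_{t\wedge\sigma}-B_{t\wedge1}.
\]
Then $|Y|\le|B_1|$, and $A_T:=Y_T=\pm|B_1|$ with a fair sign independent of $\cF_1$. So $A_T$ is standard Gaussian. By scaling, $\br{Y}_T=B_1^2\sigma'$, where $\sigma'$ is independent of $B_1$ and has the law of the exit time from $(-1,1)$. Since $\sigma'$ is unbounded, $\E e^{\delta\br{Y}_T}=\infty$ for all $\delta>0$. The first property follows from (i).

Suppose that $U$ exists for some $a$. For $t\ge1$, $e^{U_t}$ lies on the segment between $e^{-a|B_1|}$ and $e^{a|B_1|}$, and it never vanishes. Hence $|\operatorname{Im}(U_T-U_1)|<\pi$. Given $\cF_1$, the variable $U_T$ takes both values $\pm a|B_1|$ with positive probability. So $|B_1|\,|\operatorname{Im}a|<\pi$ almost surely, and $a$ is real. \qed

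\subsection{Proof of Theorem \ref{thm:trees}}

Put $F^1:=(\frac12a^2+b)\br{Y}$ and $F^k:=\frac12\br{\mS^k}$ for $k\ge2$. By definition $\mS^{k+1}+F^k$ is a $\PP^{\Phi^k}$-martingale. By Girsanov's theorem, for a continuous semimartingale $U$, the process $U+F^k$ is a local $\PP^{\Phi^k}$-martingale if and only if
\begin{equation}\label{eq:girsanov}
U+F^k+\br{\Phi^k,U}\quad\text{is a local $\PP$-martingale.}
\end{equation}

\medskip\noindent\emph{Part (i).}
Here $\mS^k,\Phi^k,F^k$ are taken at $(\eps a,\eps^2b)$ with $0<\eps\le\eps_0$. Theorem \ref{thm:S} applies there. Write $U=O(\eps^j)$ if $\|U\|_{(p)}=O(\eps^j)$ for all $p$. The main point is to show that $\mS^k=O(\eps)$ for each $k$.

We first bound the suprema. Let $J_t:=\eps_0^{-1}\log\E_te^{\eps_0(aY_T+b^+\br{Y}_T)}$. By Doob's maximal inequality, $\sup_tJ_t^+$ has all moments. By Jensen's inequality,
\[
\log\E_te^{\eps aY_T+\eps^2b'\br{Y}_T}\le\eps J_t\qquad\text{for }b'\in\{0,b\}.
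\]
Formula \eqref{eq:S} with $b'=0$ gives
\[
0\le\tfrac12\eps^2a^2\,Y\dm_{\eps aY}Y\le\eps(J-aY).
\]
So $\sup_t|\mS^2_t|$ is of order $\eps$ in every $L^p$ if $a\neq0$. For $a=0$ this is clear from the definition. For $k\ge3$ the same follows from \eqref{eq:S} with $b'=b$, which gives
\[
0\le\mS^k\le\eps J-\eps aY-\eps^2b\br{Y}-\mS^2 .
\]

We bound the brackets by induction on $k$. Assume that $\Phi^k=O(\eps)$ and $F^k=O(\eps^2)$, which is true for $k=1$. Let $U:=\mS^{k+1}$ and $\bar U:=\sup_t|U_t|$. Let $\sigma$ be a stopping time for which $\br{U}_\sigma$ is bounded. It\^o's formula for $U^2$ and \eqref{eq:girsanov} give
\[
\br{U}_\sigma\le\bar U^2+2\Big|\int_0^\sigma U\,dU^{\mart}\Big|+2\bar U|F^k_T|+2\bar U\br{\Phi^k}_T^{1/2}\br{U}_\sigma^{1/2}.
\]
Take $L^p$ norms, and put $y:=\|\br{U}_\sigma^{1/2}\|_{L^{2p}}$. The BDG and H\"older inequalities give $y^2\le c(\eps^2+\eps y)$, with $c$ independent of $\sigma$ and $\eps$. Letting $\sigma\uparrow T$ gives $\mS^{k+1}=O(\eps)$, which completes the induction.

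The local martingales in \eqref{eq:girsanov} with $U=\mS^{k+1}$ are therefore martingales. So the $\mS^k$ solve the equations \eqref{eq:formal} at $(\eps a,\eps^2b)$. Suppose that every $\mS^k$ agrees with its tree series up to an error $O(\eps^{m+1})$. We have just shown this for $m=0$. Insert these expansions into the right side of \eqref{eq:formal}. Each error is multiplied by a factor $O(\eps)$, so \eqref{eq:algebra} gives agreement up to $O(\eps^{m+2})$.

\medskip\noindent\emph{Part (ii).}
Let $r:=\max\{|a|,|\frac12a^2+b|^{1/2}\}$, so that $|w(\tau)|\le r^{|\tau|}$. We claim that each function
\[
g_k:=\sum_{\St(\tau)=k}r^{|\tau|}f_\tau
\]
is bounded on $[0,T]$. This holds for $g_1=rc$. Suppose that $g_1+\dots+g_k\le G$. Let $g$ be the part of $g_{k+1}$ that comes from trees with at most $m$ leaves. It is bounded, and the decomposition behind \eqref{eq:formal} gives
\[
g\le\kappa\star(G^2+2Gg).
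\]
Choose $\mu>0$ with $4G\int_0^Te^{-\mu s}\kappa(s)\,ds\le1$. Then $\sup_se^{-\mu s}g(s)\le2G^2\|\kappa\|_{L^1}$, uniformly in $m$. This proves the claim.

The finite variation part of $\tau=[\tau_1,\tau_2]$ is $-\br{\tau_1,\tau_2}$. By the Kunita--Watanabe inequality, $|d\br{\tau_1,\tau_2}_t|\le(f_{\tau_1}f_{\tau_2})(T-t)\,dV_t$. Hence, for $k\ge2$ and $G$ as above,
\begin{equation}\label{eq:fv}
\sum_{\St(\tau)=k}|w(\tau)|\,|d\br{\tau_1,\tau_2}|\le G^2\,dV,\qquad
\sum_{\St(\tau)=k}|w(\tau)\tau_t|\le G^2\,\E_tV_{t,T}.
\end{equation}
This is the absolute convergence.

Now let $(a,b)$ be real. For a finite set $\mathcal T$ of trees with Strahler number $k$,
\[
\Big\langle\sum_{\tau\in\mathcal T}w(\tau)\tau\Big\rangle_T\le\int_0^T\Big(\sum_{\tau\in\mathcal T}r^{|\tau|}f_\tau(T-t)\Big)^2dV_t\le G^2V_T .
\]
By dominated convergence, the martingale parts of these trees are summable in $L^2$. By \eqref{eq:fv}, their finite variation parts are summable in expected total variation. So $\fs^k$ is a continuous semimartingale with $\fs^k_T=0$ and $\br{\fs^k}_T\le G^2V_T$. Brackets may be computed term by term, and \eqref{eq:formal} holds as an identity of processes.

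Suppose that $\fs^j=\mS^j$ for $2\le j\le k$. Then \eqref{eq:formal} shows that $U=\fs^{k+1}$ satisfies \eqref{eq:girsanov}. So $\fs^{k+1}+F^k$ is a local $\PP^{\Phi^k}$-martingale. Its bracket is at most a multiple of $V_T$, which is $\PP^{\Phi^k}$-integrable by the hypotheses and \eqref{eq:density}. It is thus a martingale, and $\fs^{k+1}_t=\E_t^{\PP^{\Phi^k}}F^k_{t,T}=\mS^{k+1}_t$. \qed

\section{Relation to other works}

The expansion \eqref{eq:G} of \cite{FGR} unifies the forest expansion of Al\`os, Gatheral and Radoi\v{c}i\'c \cite{AGR} and the cumulant recursion of Lacoin, Rhodes and Vargas \cite{LRV}. Jumps were treated by Fukasawa and Matsushita \cite{FM}, and by Friz, Hager and Tapia \cite{FHT}, who also cover signatures. These recursions compute Taylor coefficients order by order. The recent work \cite{BG} on smile expansions likewise uses the forests as an asymptotic series. For quadratic BSDEs, Kramkov and Pulido \cite{KP} and Tevzadze \cite{Tev} prove convergence of the analogous power series when the data are small in BMO. For a related exponential equation, \cite{Tev} also writes down an iterated change of measure close in spirit to Definition \ref{def:steps}. The closing remark of that paper leaves its convergence as an assumption.

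The partial sums $\fs^1+\dots+\fs^n$ are the formal Newton iterates for a quadratic fixed point equation. That Newton's method enumerates trees by Strahler number is known from Esparza, Kiefer and Luttenberger \cite{EKL}; see also \cite{ELS,PSS}. Their setting is one of nonnegative terms, where regrouping speeds up convergence but cannot enlarge its domain. Diamond trees have signs, and the gain in Theorem \ref{thm:trees} comes from cancellation within each class.

By Remark \ref{rem:entropy}, Definition \ref{def:steps} is policy iteration for the Gibbs variational principle, which on Wiener space is the Bou\'e--Dupuis problem \cite{BD}. The link between policy iteration and Newton's method is classical \cite{Kle,PB}. Convergence rates for policy iteration and its variants are known for regularized Markov decision processes \cite{Li}, controlled diffusions \cite{KSS}, viscous Hamilton--Jacobi equations \cite{GGKTZ}, and non-Markovian problems with a compact action set \cite{PT}. These results use discounting or bounds on the coefficients of a model. What we add is Lemma \ref{lem:key}, which needs no model and gives a necessary and sufficient condition for convergence with an attained error bound, and the identification of the terms with classes of diamond trees.

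\section{Examples}\label{sec:ex}

\subsection{Stopped Brownian motion}

Let $Y$ be Brownian motion stopped at $\pm1$, with $T=\infty$ and $b=0$. At $t=0$ the $\mG$ expansion of $\log\cosh a$ has radius $\pi/2$. The $\mS$ expansion converges for all real $a$, and \eqref{eq:newton} applies with $\ell=2|a|$.

Under $\PP^{aY}$ the mean exit time is $a^{-1}\tanh a$, so $\mS^2_0=\frac a2\tanh a$. By Theorem \ref{thm:trees}(i), the trees with Strahler number $2$ give the Taylor series of this function, which diverges for $|a|>\pi/2$. So without Volterra domination the closed form \eqref{eq:Srec} is needed to sum a class.

\subsection{KPZ with smooth noise}

Let $T<\infty$, and let $h_T$ and $\zeta$ be smooth and bounded, with bounded derivatives. The solution of
\[
(-\partial_t-\tfrac12\Delta)h=\tfrac\lambda2|\nabla h|^2+\zeta,\qquad h(T,\cdot)=h_T,
\]
on $\R^d$ is given by
\[
\lambda h(t,x)=\log\E^{t,x}\exp\Big(\lambda h_T(B_T)+\lambda\int_t^T\zeta(s,B_s)\,ds\Big).
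\]
Let $u^\bullet$ be the solution for $\lambda=0$, and put
\[
u^{[\tau_1,\tau_2]}(t):=\int_t^Te^{(s-t)\Delta/2}\,(\nabla u^{\tau_1}\cdot\nabla u^{\tau_2})(s)\,ds .
\]
In \cite{FGR} the resulting Wild expansion is shown to converge for small $\lambda$.

\begin{cor}
For every real $\lambda\ne0$,
\[
h=\sum_{k\ge1}\ \sum_{\St(\tau)=k}(\lambda/2)^{|\tau|-1}u^\tau .
\]
The inner sums converge absolutely. After $n$ classes the error is at most $N^{n-1}(\ell)/|\lambda|$, uniformly in $(t,x)$, where $\ell=2|\lambda|(\|h_T\|_\infty+T\|\zeta\|_\infty)$.
\end{cor}

\begin{proof}
Start $B$ at $(t,x)$, and take $A_T=h_T(B_T)+\int_t^T\zeta(s,B_s)\,ds$ and $(a,b)=(\lambda,0)$. By It\^o's formula the tree $\tau$ is the process $u^\tau(s,B_s)$, up to a finite variation term if $\tau=\bullet$. We have $\|\nabla e^{s\Delta/2}g\|_\infty\le s^{-1/2}\|g\|_\infty$. So the trees are Volterra dominated, with $dV=ds$, $\kappa(s)=s^{-1/2}$ and $c=\|\nabla u^\bullet\|_\infty$. Apply Theorem \ref{thm:trees}(ii), and apply \eqref{eq:newton} to $\lambda A_T$.
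\end{proof}

\subsection{Stochastic volatility}

Let the filtration be continuous and $T<\infty$. Let $dY=\sqrt v\,dB$, so that the log-price is $Y-\frac12\br{Y}$. Let $\xi_t(u)=\E_tv_u$ be the forward variance, and let $B'$ be a Brownian motion with constant correlation to $B$.

\subsubsection{Affine forward variance models}

Following \cite{GK}, assume that $d\xi_t(u)=\kappa(u-t)\sqrt{v_t}\,dB'_t$, with $0\le\kappa\in L^2(0,T)$ and $\xi_0$ bounded. This includes the classical and rough Heston models.

\begin{cor}
In these models \eqref{eq:S} holds on the whole real domain $\{\E e^{aY_T+b\br{Y}_T}<\infty\}$. On its interior, \eqref{eq:literal} holds with absolutely convergent inner sums.
\end{cor}

\begin{proof}
We first check that $Y\dm_{aY}Y$ is defined for every real $a$. Let $\sigma_j$ be the first time at which $\br{Y}$ reaches $j$, capped at $T$. Put $\tilde\PP:=\cE(aY)_{\sigma_j}\cdot\PP$ and $\phi(u):=\tilde\E[v_u\mathbf 1_{\{u<\sigma_j\}}]$, so that $\int_0^T\phi\le j$. Girsanov's theorem and Fatou's lemma give
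\[
\phi(u)\le\tilde\E\,\xi_{u\wedge\sigma_j}(u)\le\xi_0(u)+|a|\,(\kappa\star\phi)(u).
\]
Integrating against $e^{-\mu u}$ with $\mu$ large bounds $\int_0^T\phi=\tilde\E\br{Y}_{\sigma_j}$ uniformly in $j$. So $H(\tilde\PP|\PP)=\frac12a^2\int_0^T\phi$ is bounded. Hence $\cE(aY)$ is a martingale, and $\br{Y}_T\in L^1(\PP^{aY})$ by monotone convergence.

For a bounded deterministic function $g$, the process $\E_t\int_t^Tg(T-u)v_u\,du$ has martingale part $\int(\kappa\star g)(T-t)\sqrt{v_t}\,dB'_t$. By induction, as in \cite{FGR}, every tree $[\tau_1,\tau_2]$ has this form with $|g|\le f_{\tau_1}f_{\tau_2}$, where $f_\bullet\equiv1$. So the trees are Volterra dominated with $V=\br{Y}$. At an interior point $b$ can be increased slightly, which gives $\E[V_Te^{aY_T+b\br{Y}_T}]<\infty$.
\end{proof}

\begin{example}[Cameron--Martin formula]
The martingale $Y=\int B\,dB$ on $[0,1]$ is of this type, with $v=B^2$, $\kappa\equiv2$, and both drivers equal to $\int\operatorname{sgn}(B)\,dB$. For $(a,b)=(0,-\lambda)$, the left side of \eqref{eq:G} at $t=0$ is $-\frac12\log\cosh\sqrt{2\lambda}$. The $\mG$ expansion has radius $\pi^2/8$, while \eqref{eq:literal} holds for all $\lambda>-\pi^2/8$. Under $\PP^{\Phi^2}$ the process $B$ has drift $-2\lambda(1-t)B_t$, and the first two classes are
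\[
\mS^2_0=-\frac\lambda2,\qquad
\mS^3_0=2\lambda^2\int_0^1\!\!\int_0^sr^2e^{-2\lambda(s^2-r^2)}\,dr\,ds=\frac{\lambda^2}6-\frac{4\lambda^3}{45}+\cdots .
\]
\end{example}

\subsubsection{Rough Bergomi}

Let $v_t=v_0\exp(I_t-\frac12\E I_t^2)$ with $I_t=\nu\int_0^t(t-s)^{H-1/2}dB'_s$, where $\nu>0$ and $0<H<1$. Then $Y_T$ has all moments. By Jensen's inequality,
\[
\br{Y}_T\ge T\exp\Big(\frac1T\int_0^T\log v_t\,dt\Big),
\]
and the right side is a nondegenerate lognormal variable. So $\br{Y}_T$ has no exponential moments. By Theorem \ref{thm:G}(i), the power series $\sum_k\mG^k_0(0,b)$ diverges for every $b\ne0$.

In contrast, \eqref{eq:S} gives the Laplace transform of realized variance for every $b<0$. Its error after $n$ terms, at $t=0$, decays faster than any power of $n$. To see this, apply \eqref{eq:bound} to $b\br{Y}_T$ with $\ell=n/2$, and use that $\sup_t\E_t\br{Y}_T$ has all moments. Theorem \ref{thm:gen}, applied to $z(Y_T-\frac12\br{Y}_T)$ with $z\in\R$, likewise gives a convergent expansion for the logarithm of every finite moment of the price.

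\end{document}
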